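\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\title{Translated points and Poincar\'e recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a $C^\infty$ closing lemma and a general density theorem for
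translated points on an arbitrary closed contact manifold. If the closed Reeb
orbits have measure zero, we show that a generic contactomorphism has either no
translated points or infinitely many, and we bound their growth from below. For
such contact forms, non-vanishing of the Rabinowitz Floer homology of an exact
filling therefore already gives infinitely many translated points for a generic
contactomorphism isotopic to the identity. On the standard sphere, where
Sandon's conjecture is known to fail, we determine exactly the contact forms for
which it holds generically: they are those whose Reeb flow has a dense orbit.
Finally, we prove the same dichotomy between none and infinitely many for
leaf-wise intersections and for Reeb chords.
\end{abstract}

\section{Introduction}

Throughout, $\Sigma^{2n+1}$ is a closed connected manifold with $n\geq1$, and
$\alpha$ is a contact form on $\Sigma$ with kernel $\xi$. We write $R$ for its
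Reeb vector field and $\phi_t$ for the Reeb flow, which preserves
$\vol:=\alpha\wedge(d\alpha)^n$.

The group $\Cont(\Sigma,\xi)$ of coorientation preserving contactomorphisms
carries the $C^\infty$-topology, and $\Cont_0(\Sigma,\xi)$ is its identity
component. A property is \textbf{generic} if it holds on a countable
intersection of open dense sets. The \textbf{conformal factor} $\rho_\psi$ of a
contactomorphism $\psi$ is given by $\psi^*\alpha=\rho_\psi\alpha$.

\begin{defn}
A point $x$ is a \textbf{translated point} of $\psi$ with \textbf{time shift}
$\tau\in\R$ if
\[
\psi(x)=\phi_\tau(x)\qquad\text{and}\qquad\rho_\psi(x)=1.
\]
We write $\cT(\psi)$ for the set of translated points. For $U\subseteq\Sigma$
we let $N(\psi,U,T)$ be the number of points of $\cT(\psi)\cap U$ that have a
time shift in $(0,T)$.
\end{defn}

This notion is due to Sandon \cite{San1}, who conjectured in \cite{San2} that
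every $\psi\in\Cont_0(\Sigma,\xi)$ has at least as many translated points as a
function on $\Sigma$ must have critical points. Suppose that $\Sigma$ has an
exact filling with completion $X$. Albers and Merry \cite{AM} proved that every
such $\psi$ has a translated point if the Rabinowitz Floer homology
$\operatorname{RFH}(\Sigma,X)$ is non-zero. If it is infinite dimensional and
$\alpha$ is non-degenerate, they proved that a generic $\psi$ has infinitely
many. Whether the first homological hypothesis forces the second is asked, in
terms of symplectic cohomology, in \cite[\S1.2.6]{CHK}. In the opposite
direction, Cant \cite{Can} found contactomorphisms of the round sphere with no
translated points at all, and further examples appear in \cite{HS}.

We will see that the passage from one translated point to infinitely many needs
no Floer homology, and that generic existence on the sphere is decided by the
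Reeb dynamics.

\begin{defn}
Let $\cR\subseteq\Sigma\times\Sigma$ be the closure of the set
$\{(x,\phi_t(x)):x\in\Sigma,\ t\in\R\}$. The \textbf{almost translated points}
of $\psi$ are the elements of the closed set
\[
\cT^+(\psi):=\{x\in\Sigma:(x,\psi(x))\in\cR\ \text{ and }\ \rho_\psi(x)=1\}
\supseteq\cT(\psi).
\]
We call $\alpha$ \textbf{transitive} if $\cR=\Sigma\times\Sigma$, or
equivalently if the Reeb flow has a dense orbit. We call $\alpha$
\textbf{aperiodic} if the union of the closed Reeb orbits has measure zero.
\end{defn}

A non-degenerate contact form has only countably many closed orbits, so it is
aperiodic. In particular a generic contact form is aperiodic. For almost every
$x$ the limit
\[
\ell(x):=\lim_{t\to\infty}\frac1t\log\bigl\|\wedge^nD\phi_t|_{\xi_x}\bigr\|
\]
exists, and is the sum of the positive Lyapunov exponents at $x$. If the Reeb
flow is ergodic then $\ell$ is almost everywhere equal to its metric entropy,
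by Pesin's formula.

If $\Sigma$ is a hypersurface of contact type in a symplectic manifold $X$, a
\textbf{leaf-wise intersection point} of a symplectomorphism $\varphi$ is a
point $x\in\Sigma$ such that $\varphi(x)$ lies on the Reeb orbit of $x$. A
\textbf{Reeb chord} of a Legendrian $\Lambda$ is a pair
$(x,t)\in\Lambda\times(0,\infty)$ with $\phi_t(x)\in\Lambda$. Here is the main
result of the paper.

\begin{thm}\label{thm:main}
Let $(\Sigma,\alpha)$ be as above.
\begin{enumerate}
\item For a generic $\psi\in\Cont(\Sigma,\xi)$, the set $\cT(\psi)$ is dense in
$\cT^+(\psi)$.
\item Assume $\alpha$ is aperiodic, and fix a function
$a:(0,\infty)\to[1,\infty)$ with $a(T)/T\to0$ as $T\to\infty$. For a generic
$\psi\in\Cont(\Sigma,\xi)$, the translated points lie on pairwise distinct
non-closed Reeb orbits, and every open set $U$ that meets $\cT^+(\psi)$
satisfies
\[
\limsup_{T\to\infty}\frac{N(\psi,U,T)}{a(T)}=\infty .
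\]
In particular $\cT(\psi)$ is either empty or infinite.
\item Assume $\alpha$ is aperiodic and $\ell\geq\ell_0>0$ almost everywhere. For
a generic $\psi\in\Cont(\Sigma,\xi)$, every open set $U$ that meets
$\cT^+(\psi)$ satisfies
\[
\limsup_{T\to\infty}\frac1T\log N(\psi,U,T)\geq\ell_0 .
\]
\item Assume $\alpha$ is aperiodic and $\Sigma$ is a hypersurface of contact
type in $(X,\omega)$, with $\omega|_\Sigma=d\alpha$. Let $K$ be a compact
neighborhood of $\Sigma$. For a generic Hamiltonian supported in
$[0,1]\times K$, the time-1-map has either no leaf-wise intersection points or
infinitely many.
\item Assume $\alpha$ is non-degenerate. A generic closed Legendrian $\Lambda$
misses all closed Reeb orbits, and has either no Reeb chords or infinitely many.
The second case occurs whenever $\Lambda$ contains distinct points $p,p'$ with
$(p,p')\in\cR$.
\end{enumerate}
\end{thm}

\begin{rem}
Statement 2 needs some assumption on the closed orbits. If the Reeb flow is
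periodic then all time shifts can be chosen in a bounded interval, so a
contactomorphism whose translated points are non-degenerate has only finitely
many.
\end{rem}

The first corollary removes the hypothesis of infinite dimensionality from the
theorem of Albers and Merry.

\begin{cor}\label{cor:rfh}
Let $\alpha$ be aperiodic. Assume that $\Sigma$ has an exact filling with
$\operatorname{RFH}(\Sigma,X)\neq0$, or that $\xi$ is hypertight. Then a generic
$\psi\in\Cont_0(\Sigma,\xi)$ has infinitely many translated points, lying on
pairwise distinct Reeb orbits. On an arbitrary $\Sigma$, the same conclusion
holds for a generic $\psi$ in a $C^1$-neighborhood of the identity.
\end{cor}

\begin{proof}
In these three situations every $\psi$ has a translated point, by \cite{AM},
\cite{MN} and \cite{San2} respectively. Apply statement 2.
\end{proof}

The next corollary needs no filling, and it applies to every component of the
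contactomorphism group.

\begin{cor}\label{cor:trans}
If $\alpha$ is transitive then a generic $\psi\in\Cont(\Sigma,\xi)$ has
infinitely many translated points, and they are dense in $\{\rho_\psi=1\}$.
\end{cor}

\begin{proof}
In this case $\cT^+(\psi)=\{\rho_\psi=1\}$. Since
$\int\rho_\psi^{n+1}\vol=\int\vol$, this set either equals $\Sigma$ or separates
$\Sigma$. It is therefore infinite, and so is any dense subset of it. Apply
statement 1.
\end{proof}

On the sphere there is a converse.

\begin{cor}\label{cor:sphere}
For a contact form $\alpha$ defining the standard contact structure on
$S^{2n+1}$, the following are equivalent.
\begin{enumerate}
\item[(a)] The Reeb flow of $\alpha$ has a dense orbit.
\item[(b)] A generic $\psi\in\Cont_0(S^{2n+1},\xi_{\rm st})$ has infinitely many
translated points.
\item[(c)] The set of $\psi$ with a translated point is dense in
$\Cont_0(S^{2n+1},\xi_{\rm st})$.
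\end{enumerate}
\end{cor}

\begin{proof}
Corollary \ref{cor:trans} shows that (a) implies (b), and (b) implies (c) by
Baire's theorem. Suppose (a) fails, and choose $(p,q)\notin\cR$. Then $p\neq q$.
We use contactomorphisms with a source at $p$ and a sink at $q$, an idea taken
from \cite{Can}.

The connected group $PU(n+1,1)$ acts on
$S^{2n+1}\subset\mathbb C\times\mathbb C^n$ by contactomorphisms, and it is
transitive on ordered pairs of distinct points. It contains the flow
\[
g_t(z_0,z')=\frac{(z_0\cosh t+\sinh t,\ z')}{z_0\sinh t+\cosh t},
\qquad
g_t^*\alpha_{\rm st}=|z_0\sinh t+\cosh t|^{-2}\,\alpha_{\rm st}.
\]
As $t\to\pm\infty$ this conformal factor tends to $0$, uniformly on compact sets
not containing $(\mp1,0)$. Let $\psi_t$ be a conjugate of the flow $g_t$ by an
element sending $(-1,0)$ to $p$ and $(1,0)$ to $q$.

A fixed conjugation, or a change of contact form, alters conformal factors by a
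bounded ratio. Hence, as $t\to+\infty$, the set $\{\rho_{\psi_t}=1\}$ shrinks to
$p$, and its image under $\psi_t$, which is $\{\rho_{\psi_{-t}}=1\}$, shrinks to
$q$. Since $\cR$ is closed, $\cT^+(\psi_t)=\emptyset$ for large $t$. By
compactness this is an open condition on the contactomorphism, so (c) fails.
\end{proof}

\begin{rem}
Katok \cite{Kat} constructed contact forms on $S^{2n+1}$ which are arbitrarily
$C^\infty$-close to the round one and have ergodic Reeb flow. Thus, for generic
contactomorphisms, an arbitrarily small change of the round form restores the
conclusion of Sandon's conjecture.
\end{rem}

\begin{cor}
Let $\alpha$ be non-degenerate. Assume that $\dim\Sigma=3$, or that $\Sigma$
bounds a subcritical Stein domain, or that $\alpha$ is transitive. Then a
generic closed Legendrian has infinitely many Reeb chords.
\end{cor}

\begin{proof}
In the first two cases every closed Legendrian has a chord, by \cite{HT} and
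\cite{Moh} respectively. In the third case $\cR=\Sigma\times\Sigma$. Apply
statement 5.
\end{proof}

\begin{rem}
The closest earlier multiplicity results known to us are those of \cite{AM} and
their counterparts for leaf-wise intersections \cite{AF,AMc,MMP}, all of which
use infinite dimensional Floer homology. The growth of translated points is also
the subject of \cite{GH}. The Floer theoretic lower bounds hold for every
non-degenerate map, whereas ours hold for a generic map and along a sequence of
times. We do not prove Sandon's conjecture for any given contactomorphism, and
in Corollary \ref{cor:rfh} the first translated point comes from the papers
quoted there.
\end{rem}

To describe the proof, we begin with the following closing lemma.

\begin{lem}\label{lem:closing}
Let $x\in\cT^+(\psi)$, and let $U$ and $\cU$ be neighborhoods of $x$ and $\psi$.
Then there exist $\psi'\in\cU$ and $x'\in\cT(\psi')\cap U$ with
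$d\rho_{\psi'}(R)(x')\neq0$.
\end{lem}

The corresponding statement for closed Reeb orbits is deep already in dimension
three \cite{Iri}, because a long orbit passes through the support of a
perturbation many times. Lemma \ref{lem:closing} is elementary, because a
perturbation of $\psi$ is felt only once, however long the Reeb trajectory is.
Statement 1 follows from it in the same way as Pugh's general density theorem
\cite{Pug} follows from his closing lemma.

For the counting statements we observe that, near $x'$, the hypersurface
$\{\rho_{\psi'}=1\}$ is a local section of the Reeb flow. Volume preservation
forces the measure of the returns to this section to grow linearly in time. An
integral geometric inequality then converts returns into translated points of a
nearby contactomorphism. Averaging of this type is used by Ma\~n\'e \cite{Man}
to count geodesic arcs, and in the Crofton inequality of \c{C}ineli, Ginzburg
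and G\"urel \cite{CGG}.

\section{Proofs}

The contact vector field $X_h$ of a function $h$ is determined by
$\alpha(X_h)=h$ and $i_{X_h}d\alpha=dh(R)\alpha-dh$. It satisfies
$L_{X_h}\alpha=dh(R)\alpha$. We let contactomorphisms act on
$\Sigma\times\R^+$ by
\[
\psi\cdot(x,r):=(\psi(x),\rho_\psi(x)r).
\]
Thus $x$ is a translated point with time shift $\tau$ exactly when
$\psi\cdot(x,1)=(\phi_\tau(x),1)$. We call $(x,\tau)$ \textbf{non-degenerate} if
the linear map
\begin{equation}\label{eq:nondeg}
T_x\Sigma\times\R\to T_{\psi(x)}\Sigma\times\R,\qquad
(v,b)\mapsto\bigl(D\psi(v)-D\phi_\tau(v)-bR,\ d\rho_\psi(v)\bigr)
\end{equation}
is invertible. By the implicit function theorem, a non-degenerate pair persists
under small perturbations of $\psi$ and varies continuously.

Write $B_r$ for the open ball of radius $r$ in $\R^{2n}$, and put
$\lambda_0:=\frac12\sum(x_idy_i-y_idx_i)$. Every point of $\Sigma$ is the center
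of a \textbf{flow box}, that is, a chart
$V=B_{r_0}\times(-\varepsilon,\varepsilon)$ with coordinates $(w,z)$ in which
$\alpha=dz+\lambda_0$. Let $\pi:V\to B_{r_0}$ be the projection, and set
$V':=B_{r_0/4}\times(-\frac\varepsilon4,\frac\varepsilon4)$. Fix a function
$\beta$ with compact support in $V$ that equals $1$ on
$B_{r_0/2}\times(-\frac\varepsilon2,\frac\varepsilon2)$.

An affine symplectic map $\gamma(w)=Aw+s$ close to the identity is the
time-1-map of a small polynomial Hamiltonian $h_\gamma$ of degree at most two,
with $h_\gamma(0)=0$. Let $\chi_\gamma$ be the time-1-map of the contact vector
field of $\beta\cdot(h_\gamma\circ\pi)$. It depends smoothly on $\gamma$, and it
is the identity when $\gamma$ is. Since $h_\gamma\circ\pi$ is invariant under
the Reeb flow, for $\gamma$ close to the identity we have
\begin{equation}\label{eq:chi}
\chi_\gamma^*\alpha=\alpha\quad\text{and}\quad
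\pi\circ\chi_\gamma=\gamma\circ\pi\qquad\text{on }V'.
\end{equation}
If $s=0$ then $\chi_\gamma$ fixes the center of the flow box, and acts there on
$\xi$ by $A$.

\begin{lem}\label{lem:family}
For every $\delta>0$ there is a smooth family $\kappa_u\in\Cont_0(\Sigma,\xi)$,
parametrized by a ball $\mathcal B\subset\R^m$, with $\kappa_0$ the identity and
with the following properties. For all $(y,r)\in\Sigma\times\R^+$ the map
$u\mapsto\kappa_u\cdot(y,r)$ is a submersion. If
$\operatorname{dist}(y,y')\geq\delta$, then so is
$u\mapsto(\kappa_u\cdot(y,r),\kappa_u\cdot(y',r'))$.
\end{lem}

\begin{proof}
The infinitesimal action of $h$ at $(y,1)$ is $(X_h(y),dh(R)(y))$. This is an
isomorphism from the $1$-jets of functions at $y$ onto $T_y\Sigma\times\R$, and
$1$-jets at two distinct points can be prescribed independently. By compactness,
finitely many functions $h_1,\dots,h_m$ give surjectivity at all points, and at
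all pairs of points at distance at least $\delta$. Let $\kappa_u$ be the
time-1-map of $X_{\sum u_ih_i}$, and take $\mathcal B$ small. The values of $r$
and $r'$ play no role, as the action commutes with scaling.
\end{proof}

The first use of these families is to put translated points in general position.

\begin{lem}\label{lem:general}
If $\alpha$ is aperiodic, then the translated points of a generic $\psi$ lie on
pairwise distinct non-closed Reeb orbits.
\end{lem}

\begin{proof}
For $k\in\mathbb N$ let $\mathcal C_k$ be the set of $\psi$ that have a
translated point $x$, with a time shift in $[-k,k]$, for which one of the
following holds:
\begin{enumerate}
\item[(i)] $\phi_t(x)=x$ for some $t\in[1/k,k]$;
\item[(ii)] for some $t\in[-k,k]$ the point $x':=\phi_t(x)$ is also a translated
point with a time shift in $[-k,k]$, and $\operatorname{dist}(x,x')\geq1/k$.
\end{enumerate}
By compactness $\mathcal C_k$ is closed, so it suffices to show that it has
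empty interior. Fix $\psi$, and choose $\delta>0$ such that
$\operatorname{dist}(\psi(x),\psi(x'))>\delta$ whenever
$\operatorname{dist}(x,x')\geq1/k$. Let $\kappa_u$ be as in Lemma
\ref{lem:family}. We show that $\kappa_u\psi\notin\mathcal C_k$ for almost
every $u$.

The set
\[
\{(u,x,\tau):\kappa_u\psi\cdot(x,1)=(\phi_\tau(x),1)\}
\]
is a manifold of dimension $m$, and its projection to the $x$-variable is a
submersion. Its subset on which $x$ is periodic therefore has measure zero, and
hence so does the image of this subset in $\mathcal B$. This deals with (i).

For (ii), consider the tuples $(u,x,t,\tau,\tau')$ with
$\operatorname{dist}(\psi(x),\psi(\phi_t(x)))>\delta$ for which $x$ and
$\phi_t(x)$ are translated points of $\kappa_u\psi$ with time shifts $\tau$ and
$\tau'$. They form a manifold of dimension
\[
m+(2n+1)+3-2(2n+2)=m-2n<m,
\]
whose image in $\mathcal B$ has measure zero.
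\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closing}]
Since $(x,\psi(x))\in\cR$, there are $x_j\to x$ and $\tau_j\in\R$ with
$\phi_{\tau_j}(x_j)\to\psi(x)$. Both $\psi\cdot(x_j,1)$ and
$(\phi_{\tau_j}(x_j),1)$ converge to $(\psi(x),1)$. By Lemma \ref{lem:family}
and the implicit function theorem, for large $j$ there are $u_j\to0$ with
\[
\kappa_{u_j}\psi\cdot(x_j,1)=(\phi_{\tau_j}(x_j),1).
\]
Thus for large $j$ the map $\psi_1:=\kappa_{u_j}\psi$ lies in the interior of
$\cU$, and $x':=x_j\in U$ is a translated point of it.

Take a flow box centered at $x'$, and let $\vartheta_b$ be the flow of $X_h$,
where $h=z^2/2$ near $x'$. Near $x'$ we have
$X_h=\frac{z^2}2\partial_z+\frac z2\,w\cdot\partial_w$. Hence $\vartheta_b$
preserves the $z$-axis near $x'$, and acts on it by $z\mapsto z/(1-bz/2)$, with
conformal factor $(1-bz/2)^{-2}$. It follows that $x'$ is a translated point of
$\psi':=\psi_1\vartheta_b$, and that
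\[
d\rho_{\psi'}(R)(x')=d\rho_{\psi_1}(R)(x')+b .
\]
A suitable small $b$ completes the proof.
\end{proof}

Next comes the linear algebra behind the integral geometric inequality. For
$M\in\Sp(2n)$ with singular values $\sigma_i$, put
\[
J(M):=\det(I+M^TM)^{1/2}=\prod_i(1+\sigma_i^2)^{1/2}.
\]
Note that $J(M)\geq1$ and $J(M)\geq\|\wedge^nM\|$.

\begin{lem}\label{lem:linear}
Let $\cA\subset\Sp(2n)$ be non-empty, open and relatively compact.
\begin{enumerate}
\item[(a)] Every Lagrangian subspace $\Pi$ of
$(\R^{2n}\oplus\R^{2n},(-d\lambda_0)\oplus d\lambda_0)$ is transverse to the
graph of some $A\in\cA$.
\item[(b)] There is $c_1>0$ such that, with respect to Haar measure,
\[
\int_\cA|\det(M-A)|\,dA\geq c_1J(M)\qquad\text{for all }M\in\Sp(2n).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The graphs of the elements of $\cA$ form an open subset of the Lagrangian
Grassmannian, and the Lagrangians transverse to $\Pi$ form a dense subset. This
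proves (a).

Let $\Theta(\Pi,A)$ be the absolute value of the determinant of the map
$\Pi\to\R^{2n}$, $(v,v')\mapsto v'-Av$, computed in orthonormal bases. This
function is continuous, and it is positive exactly when $\Pi$ is transverse to
the graph of $A$. By (a), the continuous function
$\Pi\mapsto\int_\cA\Theta(\Pi,A)\,dA$ is positive. The Lagrangian Grassmannian
is compact, so this function has a minimum $c_1>0$. Finally, if $\Pi$ is the
graph of $M$ then $\Theta(\Pi,A)=|\det(M-A)|/J(M)$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop:count}
Let $x$ be a translated point of $\psi$ with $d\rho_\psi(R)(x)\neq0$, and let
$U$ and $\cU$ be open neighborhoods of $x$ and $\psi$.
\begin{enumerate}
\item[(a)] Some element of $\cU$ has a non-degenerate translated point at $x$.
\item[(b)] If $\alpha$ is aperiodic, there is $c>0$ with the following property.
For every large $T$, some element of $\cU$ has at least $cT$ distinct
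non-degenerate translated points in $U$ with time shift in $(0,T)$.
\item[(c)] If in addition $\ell\geq\ell_0>0$ almost everywhere, then for any
$\ell'<\ell_0$ one may replace $cT$ by $e^{\ell'T}$ in (b).
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to local sections.} Near $x$ the set
$S:=\{\rho_\psi=1\}$ is a hypersurface transverse to $R$, so $d\alpha$ is
symplectic on it. Since
$\psi^*d\alpha=d\rho_\psi\wedge\alpha+\rho_\psi d\alpha$, the forms
$\psi^*d\alpha$ and $d\alpha$ agree on $S$. Therefore $d\alpha$ is symplectic on
$\psi(S)$ near $\psi(x)$, which means that $\psi(S)$ is transverse to $R$ there.

Take a flow box $V$ centered at $\psi(x)$. Choose $\sigma>0$ and a relatively
compact open neighborhood $\cA$ of $I$ in $\Sp(2n)$ so small that, for all
$\gamma=(A,s)\in\cA\times B_\sigma$, we have $\|A\|\leq2$, equation
\eqref{eq:chi} holds, and
\[
\psi_\gamma:=\chi_\gamma\psi\in\cU .
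\]
Fix $r<\min(\sigma/3,r_0/4)$. Then choose an open disc $D\subset S\cap U$
around $x$ so small that:
\begin{itemize}
\item $d\rho_\psi(R)\neq0$ on the closure of $D$;
\item $\psi(D)\subset V'$, and $f:=\pi\circ\psi$ embeds a neighborhood of the
closure of $D$ in $S$ into $B_r$;
\item the Reeb orbit of every point of $D$ meets $B_r\times\{0\}$.
\end{itemize}
The last condition can be arranged because the orbit of $x$ passes through the
center of $V$. By \eqref{eq:chi}, the conformal factors of $\psi_\gamma$ and
$\psi$ agree near $D$, and $\pi\circ\psi_\gamma=Af+s$ on $D$.

Now consider the set of returns
\[
Z:=\{(p,t)\in D\times\R:\phi_t(p)\in B_r\times\{0\}\},\qquad
P(p,t):=\pi(\phi_t(p)).
\]
Since $B_r\times\{0\}$ is transverse to the flow, $Z$ is a manifold and the
projection $Z\to D$ is a local diffeomorphism. We regard $f$ as a map on $Z$,
and let $\mu$ denote the pullback of Lebesgue measure by $f$, both on $D$ and on
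$Z$. The maps $P$ and $f$ both pull $d\lambda_0$ back to $d\alpha|_D$. Hence
\[
M(p,t):=DP\circ(Df)^{-1}\in\Sp(2n).
\]
For $A\in\cA$ define
\[
F_A:=P-Af:Z\to B_{3r}\subset B_\sigma .
\]

Suppose $F_A(p,t)=s$, and put $\gamma=(A,s)$. Then $\psi_\gamma(p)$ and
$\phi_t(p)$ lie in $V$ and have the same image under $\pi$. So $p$ is a
translated point of $\psi_\gamma$, with a time shift $\tau$ satisfying
$|\tau-t|<\varepsilon$.

We claim that $(p,\tau)$ is non-degenerate if $\det(M(p,t)-A)\neq0$. Let $(v,b)$
lie in the kernel of the map \eqref{eq:nondeg} for $\psi_\gamma$. The second
component gives $v\in T_pD$. Applying $D\pi$ to the first component gives
$A\,Df(v)=DP(v)$, so $v=0$. It follows that $b=0$ as well.

If $\tau_0$ is a time shift of $x$ for $\psi$, then $(x,\tau_0)\in Z$ and
$F_A(x,\tau_0)=0$ for every $A$. By Lemma \ref{lem:linear} there is $A\in\cA$
with $\det(M(x,\tau_0)-A)\neq0$. This proves (a).

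\emph{Step 2: averaging.} Assume from now on that $\alpha$ is aperiodic. Put
\[
Z_T:=\{(p,t)\in Z:\varepsilon<t<T-\varepsilon\},\qquad
\nu_T(A,s):=\#\bigl(Z_T\cap F_A^{-1}(s)\bigr).
\]
The area formula and Lemma \ref{lem:linear} give
\begin{equation}\label{eq:crofton}
\int_\cA\int_{B_\sigma}\nu_T(A,s)\,ds\,dA
=\int_{Z_T}\int_\cA|\det(M-A)|\,dA\,d\mu
\geq c_1\int_{Z_T}J(M)\,d\mu .
\end{equation}
Call $(A,s)$ \emph{good} if $s$ is a regular value of $F_A$, and no
$(p,t)\in F_A^{-1}(s)$ has $p$ periodic. The periodic points form a
flow-invariant null set, so they meet the local section $D$ in a $\mu$-null set.
A smooth map between manifolds of the same dimension sends null sets to null
sets. Together with Sard's theorem, this shows that almost every $(A,s)$ is
good.

Let $\gamma=(A,s)$ be good. If $p$ is not periodic, the equation
$\phi_t(p)=(Af(p)+s,0)$ has at most one solution $t$. So distinct elements of
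$F_A^{-1}(s)$ have distinct first components. By Step 1, the map $\psi_\gamma$
therefore has at least $\nu_T(\gamma)$ distinct non-degenerate translated points
in $U$ with time shift in $(0,T)$. By \eqref{eq:crofton} there is a constant
$c_2>0$, independent of $T$, such that for every $T$ some good $\gamma$
satisfies
\begin{equation}\label{eq:good}
\nu_T(\gamma)\geq c_2\int_{Z_T}J(M)\,d\mu .
\end{equation}

\emph{Step 3: the measure of the returns.} Let $D_0\subseteq D$ be measurable
with $\mu(D_0)>0$, and let $\theta\in(0,1)$. We claim that there is $c_3>0$ such
that for all large $T$,
\begin{equation}\label{eq:returns}
\mu\{(p,t)\in Z_T:p\in D_0,\ t>\theta T\}\geq c_3T .
\end{equation}
Choose $\eta\in(0,\varepsilon)$ so small that the flow embeds
$D\times(-\eta,\eta)$ into $\Sigma$. In these coordinates $\vol$ is a constant
multiple of $\mu\otimes dt$. Let $E$ be the image of $D_0\times(-\eta,\eta)$,
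and put $E':=B_r\times(-\eta,\eta)\subset V$.

Let $g\geq0$ be the time average of the indicator function of $E'$, which exists
by the ergodic theorem. The invariant set $\{g=0\}$ meets $E'$ in a null set,
because the indicator function and $g$ have the same integral over any invariant
set. It therefore meets $\bigcup_{t\in\mathbb Q}\phi_t(E')$ in a null set. This
union contains $E$, by the choice of $D$. Consequently
\[
\lim_{T\to\infty}\frac1T\int_0^T\vol\bigl(E\cap\phi_{-t}(E')\bigr)\,dt
=\int_Eg\,\vol>0 .
\]
It follows that the integral of $\vol(E\cap\phi_{-t}(E'))$ over the interval
$I_T:=(\theta T+2\eta,\ T-\varepsilon-2\eta)$ is bounded below by a positive
multiple of $T$, for large $T$.

On the other hand, each visit of an orbit to $E'$ lasts for time $2\eta$, and
crosses $B_r\times\{0\}$ exactly once. By Fubini's theorem, the integral over
$I_T$ is thus at most a constant times
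\[
(2\eta)^2\,\mu\{(p,t)\in Z:p\in D_0,\ \theta T<t<T-\varepsilon\}.
\]
This proves \eqref{eq:returns}.

\emph{Step 4: conclusion.} Since $J\geq1$, statement (b) follows from
\eqref{eq:good} and \eqref{eq:returns} with $D_0=D$.

For (c) we may assume $\ell'>0$. Choose $\ell''<\ell_0$ and $\theta<1$ with
$\theta\ell''>\ell'$. The function $\ell$ is invariant under the flow, so
$\ell\geq\ell_0$ holds $\mu$-almost everywhere on $D$. Hence for $t_0$ large the
set
\[
D_0:=\bigl\{p\in D:\|\wedge^nD\phi_t|_{\xi_p}\|\geq e^{\ell''t}
\text{ for all }t\geq t_0\bigr\}
\]
has positive measure. The matrix $M(p,t)$ represents the map induced by
$D\phi_t$ on $T\Sigma/\R R\cong\xi$, in trivializations whose norms and inverse
norms are bounded independently of $(p,t)$. So $J(M(p,t))\geq c_4e^{\ell''t}$
for $p\in D_0$ and $t\geq t_0$, for some $c_4>0$. Now \eqref{eq:good} and
\eqref{eq:returns} give
\[
\nu_T(\gamma)\geq c_2c_3c_4\,T\,e^{\theta\ell''T}\geq e^{\ell'T}
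\]
for all large $T$.
\end{proof}

For the last two statements of the theorem, the following qualitative form of
recurrence is enough.

\begin{lem}\label{lem:recur}
Let $\alpha$ be aperiodic and let $(p,p')\in\cR$. Then there are non-periodic
points $p_j\to p$ and times $t_j\to+\infty$ with $\phi_{t_j}(p_j)\to p'$.
\end{lem}

\begin{proof}
Given open neighborhoods $U$ and $U'$ of $p$ and $p'$, the open set
$W:=U\cap\phi_{-t}(U')$ is non-empty for some $t$. Almost every point of $W$ is
non-periodic and, by Poincar\'e recurrence, returns to $W$ at arbitrarily large
times. Such a point visits $U'$ at arbitrarily large times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spaces of contactomorphisms, of Hamiltonians supported in $[0,1]\times K$,
and of Legendrian embeddings of a given closed manifold are all completely
metrizable. The boundary of an open set is closed and nowhere dense. So, for a
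countable family of open sets in any of these spaces, a generic element has the
following property:
\begin{equation}\label{eq:baire}
\text{if it lies in the closure of a member $\cO$ of the family, then it lies
in $\cO$.}
\end{equation}
Fix a countable basis $\{U_i\}$ for the topology of $\Sigma$.

\medskip
(1.) Let $\cO_i$ be the open set of contactomorphisms with a non-degenerate
translated point in $U_i$. If $\cT^+(\psi)$ meets $U_i$, then Lemma
\ref{lem:closing} and Proposition \ref{prop:count}(a) show that $\psi$ lies in
the closure of $\cO_i$. For generic $\psi$, property \eqref{eq:baire} then gives
$\psi\in\cO_i$. Thus every basic open set that meets $\cT^+(\psi)$ also meets
$\cT(\psi)$.

\medskip
(2.) The assertion about the Reeb orbits is Lemma \ref{lem:general}. Let
$\cO_{i,k}$ be the set of contactomorphisms which, for some $T>k$, have at least
$k\,a(T)$ distinct non-degenerate translated points in $U_i$ with time shift in
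$(0,T)$. This set is open.

Suppose that $\cT^+(\psi)$ meets $U_i$, and let $\cU$ be an open neighborhood of
$\psi$. By Lemma \ref{lem:closing}, Proposition \ref{prop:count}(b) applies to
some element of $\cU$, with the neighborhoods $U_i$ and $\cU$. The resulting
constant $c$ does not depend on $T$, so $cT\geq k\,a(T)$ for large $T$. Hence
$\cU$ meets $\cO_{i,k}$. By \eqref{eq:baire}, a generic $\psi$ for which
$\cT^+(\psi)$ meets $U_i$ lies in $\cO_{i,k}$ for every $k$. This is the
assertion about the upper limit. Since $a\geq1$ and
$\cT(\psi)\subseteq\cT^+(\psi)$, it follows that $\cT(\psi)$ is infinite as soon
as it is non-empty.

\medskip
(3.) Repeat the argument in (2.) with $e^{(\ell_0-1/k)T}$ in place of $k\,a(T)$,
using Proposition \ref{prop:count}(c).

\medskip
(4.) The map $(x,\tau)\mapsto(x,\phi_\tau(x))$ is a Lagrangian immersion of
$\Sigma\times\R$ into $(X\times X,(-\omega)\oplus\omega)$. Leaf-wise
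intersection points of $\varphi$ correspond to intersections of this immersion
with the graph of $\varphi$. Call such an intersection non-degenerate if it is
transverse. Let $\cO_k$ be the open set of Hamiltonians whose time-1-map has at
least $k$ distinct non-degenerate leaf-wise intersection points.

Suppose that $H\in\cO_k$, where $k\geq0$, and that its time-1-map $\varphi$ has
a leaf-wise intersection point $x$. We claim that $H$ lies in the closure of
$\cO_{k+1}$. Apply Lemma \ref{lem:recur} to the pair $(x,\varphi(x))$. Both
$\varphi(p_j)$ and $\phi_{t_j}(p_j)$ converge to $\varphi(x)$. So there are
Hamiltonians supported near $\varphi(x)$, tending to $0$ in $C^\infty$, whose
time-1-maps $\chi_j$ satisfy
\[
\chi_j\varphi(p_j)=\phi_{t_j}(p_j).
\]
The maps $\chi_j\varphi$ are generated by Hamiltonians supported in
$[0,1]\times K$ that converge to $H$. For large $j$ the $k$ given points
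persist, with bounded time shifts. The point $p_j$ differs from all of them,
since it is not periodic and so its only time shift is $t_j\to\infty$.

Now fix a large $j$. By Lemma \ref{lem:linear}(a), in dimension $2n+2$, we can
make $p_j$ non-degenerate by composing with the flow of an arbitrarily small
cut-off quadratic Hamiltonian centered at $\phi_{t_j}(p_j)$. This proves the
claim.

By induction, a Hamiltonian whose time-1-map has a leaf-wise intersection point
lies in the closure of every $\cO_k$. Now apply \eqref{eq:baire}.

\medskip
(5.) There are finitely many closed orbits of period at most $k$. As
$n+1<2n+1$, Lemma \ref{lem:family} and Sard's theorem show that missing them is
an open and dense condition on $\Lambda$. So a generic $\Lambda$ misses all
closed orbits. The endpoints of any of its chords are then distinct, and they
form a pair in $\cR$. It therefore remains to prove the last sentence of
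statement 5.

Call a chord $(p,t)$ non-degenerate if $D\phi_t(T_p\Lambda)$ and
$T_{\phi_t(p)}\Lambda$ are transverse in $\xi$. Let $\cO_k$ be the open set of
Legendrians with at least $k$ non-degenerate chords. Suppose that
$\Lambda\in\cO_k$, where $k\geq0$, contains distinct points $p,p'$ with
$(p,p')\in\cR$. Take $p_j$ and $t_j$ as in Lemma \ref{lem:recur}. By Lemma
\ref{lem:family} there are $u_j\to0$ with
\[
\kappa_{u_j}(p)=p_j,\qquad\kappa_{u_j}(p')=\phi_{t_j}(p_j).
\]
For large $j$ the $k$ given chords persist on $\kappa_{u_j}(\Lambda)$, with
bounded lengths. The chord $(p_j,t_j)$ is a further one, and its endpoints are
distinct.

Fix such a $j$, and take a flow box that is centered at $\phi_{t_j}(p_j)$ and
does not contain $p_j$. Applying $\chi_\gamma$ for a suitable linear $\gamma$
arbitrarily close to the identity makes the new chord non-degenerate. We have
approximated $\Lambda$ by elements of $\cO_{k+1}$ which again contain two
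distinct points forming a pair in $\cR$. By induction $\Lambda$ lies in the
closure of every $\cO_k$, and \eqref{eq:baire} completes the proof.
\end{proof}

\end{document}
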